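# A short proof of Lipschitz stability for the first- and half-order diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Machida proved Lipschitz stability in inverse source and coefficient problems for $(\rho_1\partial_t+\rho_2\partial_t^{1/2}-L)u=g$. Their proof passes to a fourth-order equation and needs Carleman estimates for several auxiliary operators. We prove their main theorem by summing the classical parabolic Carleman estimate over four functions and averaging over a short time interval. Their coefficient theorems follow from the same inequality. The proof needs less regularity and only three of their five observation terms.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, let $\rho_1>0$ and $\rho_2\ne0$, and put
$$
Lw=\operatorname{div}(A\nabla w)-b\cdot\nabla w-cw,\qquad P=\rho_1\partial_t-L .
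$$
Here $A\in C^3(\overline\Omega)$ is symmetric and uniformly positive definite, and $b,c\in C^2(\overline\Omega)$. All functions are real, and a prime denotes $\partial_t$. The half-integral and the Caputo derivatives are
$$
Jw(t)=\frac1{\sqrt\pi}\int_0^t\frac{w(\tau)}{\sqrt{t-\tau}}\,d\tau,\qquad \partial_t^{k-1/2}=J\partial_t^k\quad(k\ge1).
$$
We consider
$$
Pu+\rho_2\partial_t^{1/2}u=g\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\qquad u(0)=0. \tag{1}
$$
By a *solution* we mean one with $u,u'\in\mathcal U$, where
$$
\mathcal U=L^2(0,T;H^4(\Omega))\cap H^1(0,T;H^2(\Omega))\cap H^2(0,T;L^2(\Omega)).
$$

Fix $I=(t_0-\delta,t_0+\delta)$ with $\overline I\subset(0,T)$. We treat two bounded observation operators $\mathcal O:H^2(\Omega)\to Y$ at once.

* **Boundary case:** $\mathcal Ow=\nabla w|_\gamma$ and $Y=L^2(\gamma)^n$, where $\gamma\subset\partial\Omega$ is nonempty and relatively open.
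* **Interior case:** $\mathcal Ow=w|_\omega$ and $Y=L^2(\omega)$, where $\omega\Subset\Omega$ is nonempty and open.

The size of the data is
$$
M=\|u(t_0)\|_{H^4(\Omega)}+\sum_{\mu\in\{1,\,3/2,\,2\}}\|\mathcal O\partial_t^\mu u\|_{L^2(I;Y)} .
$$

**Theorem 1.** *Let $R\in C([0,T);C(\overline\Omega))\cap C^2((0,T);C^2(\overline\Omega))$, and suppose that $R(t_0)$ has no zero in $\overline\Omega$. Let $f\in H^2(\Omega)$. Assume $f=0$ and $\nabla f=0$ on $\gamma$ in the boundary case, and $f=0$ in $\omega$ in the interior case. Then every solution of (1) with $g=f(x)R(x,t)$ satisfies*
$$
\|f\|_{H^2(\Omega)}\le CM,
$$
*where $C$ is independent of $f$ and $u$.*

### Previous results

For the parabolic equation ($\rho_2=0$), Lipschitz stability is due to Imanuvilov and Yamamoto [7], building on the method of Bukhgeim and Klibanov [1]. For (1), Kawamoto [8] proved Hölder stability. Huang, Li and Yamamoto [5] obtained conditional Hölder estimates for rational fractional orders up to $3/4$.

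The best result I know for (1) is the main theorem of Kawamoto and Machida [9, Theorems 2.1 and 2.2]. It is the estimate of Theorem 1 with two further terms in $M$, namely $\mu=5/2$ and $\mu=3$. It also assumes $u''\in\mathcal U$, $f=0$ on all of $\partial\Omega$, and more time regularity of $R$. Theorem 1 therefore contains it.

Following Xu, Cheng and Yamamoto [11], the proof in [9] applies $\rho_2\partial_t^{1/2}-P$ to (1). It then derives a Carleman estimate for the fourth-order operator $\rho_2^2\partial_t-P^2$ from the parabolic one. The transformed source contains second derivatives of $f$. Recovering $f$ takes an elliptic Carleman estimate and a limiting argument with Dini's theorem. The diffusion coefficient requires a further Carleman estimate, for a third-order operator. I know of no other proof of these results. The later work [4], on the case $\rho_1=0$, follows the same route.

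### What is new

The proof below never applies $L$ to the equation. This removes the fourth-order equation, all three auxiliary Carleman estimates just mentioned, and the limiting argument. One inequality, the Proposition in Section 3, gives Theorem 1 and all four coefficient theorems of [9], with fewer data and weaker hypotheses.

The overall scheme is that of [1, 7]. The idea of treating fractional derivatives of $u$ as separate unknowns, with different powers of the Carleman parameter, appears in [5]. The pair $(u,Pu)$ is used similarly in [9]. The new observation is that four such unknowns, with only the last one rescaled, satisfy a closed estimate that already controls $g(t_0)$ in $H^2$.

## 2. Two classical tools

### The half-integral

We use three elementary facts about vector-valued functions of $t$.

* **(J1)** $J$ is bounded on $L^2(0,T)$, commutes with bounded operators acting in $x$, and satisfies $J^2w=\int_0^tw$.
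* **(J2)** $(Jw)'=Jw'+w(0)/\sqrt{\pi t}$ for $w\in H^1(0,T)$.
* **(J3)** If $w$ is integrable near $0$ and of class $C^m$ or $H^m_{\rm loc}$ on $(0,T)$, then $Jw$ is of the same class on $(0,T)$.

For (J3), take a smooth cutoff $\chi$ supported in $[0,\varepsilon]$ and equal to $1$ near $0$. Then $J(\chi w)$ is smooth for $t>\varepsilon$, and on $(1-\chi)w$ the operator $J$ commutes with differentiation.

### The parabolic Carleman estimate

Fix $d\in C^2(\overline\Omega)$, positive in $\Omega$, with the following properties.

* Boundary case: $\nabla d\ne0$ on $\overline\Omega$, and $A\nabla d\cdot\nu\le0$ on $\partial\Omega\setminus\gamma$, where $\nu$ is the outer normal.
* Interior case: $d=0$ on $\partial\Omega$, and $\nabla d\ne0$ on $\overline\Omega\setminus\omega_0$ for some open $\omega_0\Subset\omega$.

Such functions exist [2, 6, 7]. For $\lambda>0$ and $s\ge1$ put
$$
\beta(x)=e^{2\lambda\max d}-e^{\lambda d(x)}>0,\qquad \sigma(t)=\frac{s}{1-(t-t_0)^2/\delta^2}\ge s\quad(t\in I).
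$$
Write $\iint$ for the integral over $\Omega\times I$, and set
$$
W(I)=L^2(I;H^2(\Omega)\cap H^1_0(\Omega))\cap H^1(I;L^2(\Omega)),
$$
$$
E(w)=\iint\Big(\sigma^3|w|^2+\sigma|\nabla w|^2+\sigma^{-1}|\nabla^2w|^2+\sigma^{-1}|w'|^2\Big)e^{-2\sigma\beta}.
$$

**Carleman estimate** (Fursikov and Imanuvilov [2, 6]; see also [7, 12]). *For each sufficiently large $\lambda$ there are $s_0$ and $C$ such that, for all $s\ge s_0$ and $w\in W(I)$,*
$$
E(w)\le C\iint|Pw|^2e^{-2\sigma\beta}+C\|\mathcal Ow\|^2_{L^2(I;Y)}. \tag{2}
$$

The usual statement has powers of $\sigma e^{\lambda d}$, which is comparable to $\sigma$ for fixed $\lambda$. Its observation term carries a weight at most $C\sigma^3e^{-2\sigma\beta}$, which is bounded independently of $s$.

Estimate (2) concerns only the ordinary parabolic operator $P$, and it is also the starting point of [9]. It is the only result on partial differential equations that we quote in proving Theorem 1.

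We now fix $\lambda$. Constants $C$ never depend on the solution or the unknown function, and they do not depend on $s$ until $s$ is fixed.

## 3. Proof of Theorem 1

For a function $w$ of time, write
$$
w_1=(Jw)',\qquad w_2=w',\qquad w_3=(Jw)'',\qquad w_4=w''.
$$
Thus $w_j$ is the Riemann–Liouville derivative of order $j/2$, and $w_j'=w_{j+2}$ for $j=1,2$. For a function $h$ of $x$, define the Hilbert norms
$$
\|h\|_s^2=\int_\Omega|h|^2e^{-2s\beta},\qquad N_s(h)^2=s^2\|h\|_s^2+\|\nabla h\|_s^2+s^{-2}\|\nabla^2h\|_s^2 .
$$

**Proposition.** *Let $u$ solve (1). Suppose that $\mathcal Og(t)=0$ for $0<t<T$, and that $|g_j(x,t)|\le F(x)$ on $\Omega\times I$ for $j=1,\dots,4$, where $F\in L^2(\Omega)$. Put*
$$
S=E(u_1)+E(u_2)+E(u_3)+E(u_4/\sigma).
$$
*Then there are $s_1$ and $C$, independent of $u$, $g$ and $F$, such that for $s\ge s_1$,*
$$
S+N_s(g(t_0))^2\le C\big(\|F\|_s^2+M^2\big). \tag{3}
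$$

*Proof.* **Step 1: four parabolic equations.** Since $u(0)=0$, we have $Ju'=(Ju)'=u_1$ and $Ju_1=u$. So (1) and its image under $J$ read
$$
Pu=g-\rho_2u_1,\qquad P(Ju)=Jg-\rho_2u .
$$
By (J3), both $u$ and $Ju$ lie in $H^2(I;H^2\cap H_0^1)\cap H^3(I;L^2)$. Hence $u_1,\dots,u_4\in W(I)$. Differentiating each equation once and twice gives
$$
Pu_j=g_j-\rho_2u_{j+1}\quad(j=1,2,3),\qquad Pu_4=g_4-\rho_2u_3'. \tag{4}
$$

**Step 2: the observations.** We claim that
$$
\|\mathcal Ou_j\|_{L^2(I;Y)}\le CM\qquad(j=1,\dots,4). \tag{5}
$$
For $j=2,4$ this holds by the definition of $M$. Put $y=\mathcal Ou$ and apply $\mathcal O$ to (1):
$$
\rho_1y'+\rho_2Jy'=\mathcal OLu .
$$
All three terms are continuous on $[0,T]$, because $u\in H^2(0,T;H^2)\cap H^1(0,T;H^4)$.

At $t=0$ this identity gives $y'(0)=0$. By (J2), $\mathcal Ou_3=(Jy')'=Jy''=\mathcal O\partial_t^{3/2}u$, which proves (5) for $j=3$.

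At $t=t_0$, since $Jy'=\mathcal Ou_1$ and $\rho_2\neq0$, it gives
$$
\|\mathcal Ou_1(t_0)\|_Y\le C\big(\|u(t_0)\|_{H^4}+\|y'\|_{H^1(I;Y)}\big)\le CM .
$$
As $(\mathcal Ou_1)'=\mathcal Ou_3$, integration from $t_0$ proves (5) for $j=1$.

**Step 3: summing the Carleman estimates.** The function $1/\sigma$ is a polynomial in $t$, with $1/\sigma\le1$ and $|(1/\sigma)'|\le2/\delta$ on $I$. Hence $u_4/\sigma\in W(I)$, and
$$
P(u_4/\sigma)=\sigma^{-1}(g_4-\rho_2u_3')+\rho_1(1/\sigma)'u_4 .
$$
Apply (2) to $u_1,u_2,u_3$ and $u_4/\sigma$, and add. Using (4), (5) and $e^{-2\sigma\beta}\le e^{-2s\beta}$, we get
$$
S\le C\big(\|F\|_s^2+M^2\big)+C\iint\Big(|u_2|^2+|u_3|^2+|u_4|^2+\sigma^{-2}|u_3'|^2\Big)e^{-2\sigma\beta}.
$$
The sum $S$ contains the weighted integrals of
$$
\sigma^3|u_2|^2,\qquad\sigma^3|u_3|^2,\qquad\sigma|u_4|^2,\qquad\sigma^{-1}|u_3'|^2 .
$$
Since $\sigma\ge s\ge1$, the last integral in the inequality is at most $S/s$. Also $S<\infty$, because the weights in $E$ are bounded. So for large $s$,
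$$
S\le C\big(\|F\|_s^2+M^2\big). \tag{6}
$$

**Step 4: the time $t_0$.** Let $I_s=(t_0,t_0+1/s)$, with $s\ge\max(1,2/\delta^2)$. Then $I_s\subset I$, and $s\le\sigma\le s+1$ on $I_s$. On this interval we may therefore replace $\sigma$ by $s$ in all the weights, including the exponential, at the cost of a constant. This gives
$$
s\int_{I_s}\sum_{j=1}^3N_s(u_j)^2\,dt+\frac1s\int_{I_s}N_s(u_4)^2\,dt\le CS .
$$
For $j=1,2$ we have $u_j(t_0)=u_j(t)-\int_{t_0}^tu_{j+2}$. Apply Cauchy–Schwarz and average over $t\in I_s$:
$$
N_s(u_j(t_0))^2\le2s\int_{I_s}N_s(u_j)^2\,dt+\frac2s\int_{I_s}N_s(u_{j+2})^2\,dt\le CS .
$$
Finally, equation (1) says that
$$
g(t_0)=\rho_1u_2(t_0)+\rho_2u_1(t_0)-Lu(t_0). \tag{7}
$$
Since $s^2e^{-2s\beta}$ is bounded, $N_s(Lu(t_0))\le C\|u(t_0)\|_{H^4}\le CM$. Thus $N_s(g(t_0))^2\le C(S+M^2)$, and (3) follows from (6). ∎

**Proof of Theorem 1.** The assumptions on $f$ give $\mathcal O(fR)=0$. We have $g_j=fR_j$, and each $R_j$ is bounded on $\Omega\times I$ by (J3). So the Proposition applies with $F=C|f|$.

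Since $R(t_0)$ has no zero, $F\le C|g(t_0)|$. Therefore
$$
\|F\|_s\le Cs^{-1}N_s(g(t_0)). \tag{8}
$$
Fix $s$ so large that $\|F\|_s^2$ is absorbed into the left side of (3). For this $s$, the norm $N_s$ is equivalent to the $H^2$ norm, so $\|fR(t_0)\|_{H^2}\le CM$. As $1/R(t_0)\in C^2(\overline\Omega)$, we conclude that $\|f\|_{H^2}\le CM$. ∎

## 4. The coefficient problems

Let $v$ and $r$ solve the first- and half-order equation with elliptic operators $L$ and $\widetilde L$ respectively, and with the same source, boundary values and initial value. Then $u=v-r$ satisfies (1) with $g=(L-\widetilde L)r$.

If only the zeroth-order coefficients differ, then $g=-(c-\widetilde c)r$. Theorem 1 with $f=c-\widetilde c$ and $R=-r$ gives Theorems 3.1 and 3.2 of [9].

If only the scalar diffusion coefficients differ, and their difference is $a$, then $g=\operatorname{div}(a\nabla r)$. The next theorem covers this case.

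**Theorem 2.** *Assume $A\in C^4(\overline\Omega)$ and $b,c\in C^3(\overline\Omega)$. Let $K\subset\Omega$ be compact, and disjoint from $\omega$ in the interior case. Suppose that*
$$
r\in C([0,T);C^3(\overline\Omega))\cap C^2((0,T);C^4(\overline\Omega)),\qquad r(t_0)\in C^5(\overline\Omega),
$$
*and that $\nabla r(t_0)\cdot\nabla d$ has no zero in $K$. Let $a\in C^4(\overline\Omega)$ be supported in $K$, and let $u$ solve (1) with $g=\operatorname{div}(a\nabla r)$. Then $\|a\|_{H^2(\Omega)}\le CM$. If $u(t_0)\in H^5(\Omega)$, then also*
$$
\|a\|_{H^3(\Omega)}\le C\big(M+\|u(t_0)\|_{H^5(\Omega)}\big).
$$
*For given $L$, $r$ and $K$, the constant is independent of $a$ and $u$.*

In the notation of [9], the choices $K=\overline{D'}$ and $K=\overline{D'}\setminus\omega$ give Theorems 3.3 and 3.4 there.

*Proof.* We first prove the standard weighted inequality for a transport operator, a version of which is also used in [9]. Put $p=\nabla r(t_0)$ and $m=p\cdot\nabla\beta$. The function $m$ is $C^1$ and has no zero in $K$. For $h\in C^1$ supported in $K$, integrating $\operatorname{div}(mp\,h^2e^{-2s\beta})$ over $\Omega$ gives
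$$
2s\int_\Omega m^2h^2e^{-2s\beta}=\int_\Omega\big(h^2\operatorname{div}(mp)+2mh\,p\cdot\nabla h\big)e^{-2s\beta}.
$$
Hence $s\|h\|_s\le C(\|h\|_s+\|p\cdot\nabla h\|_s)$.

Take $h=\partial_x^\alpha a$ with $|\alpha|\le k\le3$. Since $g(t_0)=p\cdot\nabla a+a\operatorname{div}p$, the difference $p\cdot\nabla h-\partial_x^\alpha g(t_0)$ is a combination, with bounded coefficients, of derivatives of $a$ of order at most $k$. Summing over $\alpha$ and absorbing these terms, we obtain for large $s$
$$
s\sum_{|\alpha|\le k}\|\partial_x^\alpha a\|_s\le C\sum_{|\alpha|\le k}\|\partial_x^\alpha g(t_0)\|_s\qquad(k=1,2,3). \tag{9}
$$

*The $H^2$ bound.* Since $g$ is supported in $K$, we have $\mathcal Og=0$. Also $g_j=\operatorname{div}(a\nabla r_j)$, where $r_j\in C(\overline I;C^3(\overline\Omega))$ by (J3). So the Proposition applies with $F=C(|a|+|\nabla a|)$, and (9) with $k=1$ gives (8). Fixing $s$ large as before, we get
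$$
S+\|g(t_0)\|_{H^2}^2\le CM^2 .
$$
Now (9) with $k=2$ gives $\|a\|_{H^2}\le CM$.

*The $H^3$ bound.* Let $I_*=(t_0-\delta/2,t_0+\delta/2)$. The bound on $S$ gives $\|u_j\|_{W(I_*)}\le CM$ for $j=1,\dots,4$. The space $W(I_*)$ embeds continuously in $C(\overline{I_*};H^1(\Omega))$ [10, Chapter 1, Theorem 3.1]. Hence $\|u_j(t_0)\|_{H^1}\le CM$. Moreover $\|g_j(t_0)\|_{H^1}\le C\|a\|_{H^2}\le CM$. By (4),
$$
Lu_j=\rho_1u_{j+2}+\rho_2u_{j+1}-g_j\qquad(j=1,2),
$$
and every term is continuous on $I$ with values in $L^2(\Omega)$. Thus $\|Lu_j(t_0)\|_{H^1}\le CM$ for $j=1,2$.

Choose an open set $V$ with $K\subset V\Subset\Omega$. Interior elliptic regularity [3, Theorem 8.10] states that
$$
\|h\|_{H^3(V)}\le C\big(\|Lh\|_{H^1(\Omega)}+\|h\|_{H^1(\Omega)}\big)
$$
whenever $h,Lh\in H^1(\Omega)$. So $\|u_j(t_0)\|_{H^3(V)}\le CM$ for $j=1,2$. Since $g(t_0)$ is supported in $K$, (7) yields
$$
\|g(t_0)\|_{H^3(\Omega)}\le C\big(M+\|u(t_0)\|_{H^5(\Omega)}\big).
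$$
Inequality (9) with $k=3$ completes the proof. ∎
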